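# One bad branch suffices: a short proof of adequacy for Elton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elton is a higher-order separation logic in which random samples can be delayed and handled symbolically. Its main theorem, adequacy, says that a triple proved about the delayed program with $\varepsilon$ error credits bounds the failure probability of the ordinary program by $\varepsilon$. We give a short, complete proof. If the failure probability exceeds the budget, it does so on some branch of every probabilistic split, and following that one branch gives a contradiction. The proof needs no commuting identity between distributions, no well-formedness invariant, and no combination of probability bounds under Iris modalities.

## 1. Introduction

Li, Aguirre, Haselwarter, Tassarotti and Birkedal [1] extend an ML-like probabilistic language with *delayed sampling*. The usual $\mathsf{rand}\,N$ returns a uniform element of $\{0,\dots,N\}$. The delayed $\mathsf{drand}\,N$ instead returns a symbolic label for an *urn* containing that set. Their logic Elton is built on Iris [3] and on the error credits of Eris [2], which we write $\mathsf{Cr}(\varepsilon)$.

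Call a term or heap *ordinary* if it contains no $\mathsf{drand}$, no urn label and no delayed operator. Ordinary values are the simple values of [1].

**Theorem 1 (Adequacy).** *Let $e'$ be a program without delayed values, and let $e$ result from it by replacing every $\mathsf{drand}$ with $\mathsf{rand}$. Let $\varphi$ be a predicate on values, and let $Q$ be a postcondition with $Q(v)\vdash\ulcorner v\text{ is ordinary and }\varphi(v)\urcorner$. If $\vdash\{\mathsf{Cr}(\varepsilon)\}\;e'\;\{Q\}$, then for every ordinary heap $h$,*
$$\Pr\nolimits_{\mathrm{exec}(e,h)}[\neg\varphi]\le\varepsilon .$$

Taking $Q(v)=\ulcorner v\text{ is ordinary and }\varphi(v)\urcorner$ gives [1, Theorem 5.1].

**The known proof.** To our knowledge, the only previous proof is that of [1, §7.2], which is outlined there and mechanized in Rocq. It has two parts.

1. A Commuting Lemma [1, Lemma 7.1] equates two distributions on configurations: "draw from the urns, then step" and "step, then draw from the urns".
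2. An induction in the style of Eris unfolds the weakest precondition and bounds the failure probability over the whole execution tree [1, Lemma 7.2].

**What is new.** The theorem is due to [1]. Our contribution is a proof that simplifies both parts.

1. We replace the identity by a one-sided inequality between numbers. The identity requires a scoping invariant on labels (§4). The inequality holds at every reducible configuration, so no invariant has to be stated or preserved.
2. We follow a single branch, chosen by pigeonhole outside the logic. No probabilities are added inside Iris, and no universal quantifier is exchanged with a modality. The main induction becomes one chain of entailments.

We use no lemma of [1]. Section 2 recalls the definitions, and Section 3 is the entire proof. It is a pen-and-paper proof and has not been mechanized.

**Credit.** Reading a symbolic configuration as a distribution over ordinary ones is the central idea of [1], and our $R_n$ below is the quantity bounded in their Lemma 7.2. Repeatedly choosing a branch by comparing it with the average is the method of conditional expectations of Erdős and Selfridge [6]. Following one trace is how adequacy is proved for non-probabilistic Iris [3].

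## 2. Definitions

These are the definitions of [1, §§4 and 7.1]. The appendix records how we read the points left informal there. Distributions are discrete and have mass at most 1. For $g\ge0$ we write $\mathbb E_\mu[g]=\sum_x\mu(x)g(x)$.

### 2.1 The language

A *delayed value* is either an urn label $\iota$, or a formal application $op_{\mathsf v}(\bar a)$ of a primitive operator to constants and delayed values. Each operator $op$ has a meaning $[\![op]\!]$, a partial function from tuples of ordinary values to constants.

A configuration $\rho=(e,h,u)$ consists of an expression, a heap, and a finite map $u$ from labels to finite sets of integers. The distribution $\mathrm{step}(\rho)$ rewrites the redex $r$ in $e=K[r]$, where $K$ is a call-by-value evaluation context. There are four kinds of rule.

**(S) Structural rules.** These are the usual deterministic rules:

- $(\mathsf{rec}\,g\,x=e)\,v\to e\{v/x\}\{(\mathsf{rec}\,g\,x=e)/g\}$;
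- $\mathsf{if}\ \mathsf{true}\ \mathsf{then}\ e_1\ \mathsf{else}\ e_2\to e_1$, $\ \mathsf{fst}(v,w)\to v$, $\ \mathsf{case}\,(\mathsf{inl}\,v)\,e_1\,e_2\to e_1\,v$, and their mirror images;
- $\mathsf{unpack}\,(\mathsf{pack}\,v)\ \mathsf{as}\ x\ \mathsf{in}\ e\to e\{v/x\}$, and the analogous rules for recursive and universal types;
- $\mathsf{ref}\,v\to\ell$, with new heap $h[\ell\mapsto v]$, where $\ell=\mathrm{fresh}(\operatorname{dom}h)$;
- for $\ell\in\operatorname{dom}h$: $\ {!\ell}\to h(\ell)$, and $(\ell\leftarrow v)\to()$ with new heap $h[\ell\mapsto v]$.

Only their common form matters. Each is a schema over arbitrary values, expressions and heaps, and its side conditions concern only $\operatorname{dom}h$.

**(O) Operators.** If the operands are ordinary, then $op(\bar v)\to[\![op]\!](\bar v)$ when this is defined. Otherwise $op(\bar v)\to op_{\mathsf v}(\bar v)$, provided this is a delayed value passing a type test. The details of the test play no role.

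**(R) Sampling.** For an integer $N\ge0$, $\mathsf{rand}\,N\to i$ with $i$ uniform in $\{0,\dots,N\}$.

**(D) Delayed sampling.** For an integer $N\ge0$, $\mathsf{drand}\,N\to\iota$, where $\iota=\mathrm{fresh}(\operatorname{dom}u)$. The new urn map is $u[\iota\mapsto\{0,\dots,N\}]$.

If a rule applies, $\rho$ is *reducible*. Otherwise $\mathrm{step}(\rho)=0$.

An ordinary pair $c=(e,h)$ steps only to ordinary pairs and never consults the urn map, so we omit that map. If $e$ is a value, $\mathrm{exec}_n(c)$ is the point mass at $e$. Otherwise $\mathrm{exec}_0(c)=0$ and $\mathrm{exec}_{n+1}(c)=\sum_{c'}\mathrm{step}(c)(c')\,\mathrm{exec}_n(c')$. The increasing limit is $\mathrm{exec}(c)$.

### 2.2 Erasure

A *valuation* $f$ is a finite map from labels to integers. Let $U(u)$ be the distribution on valuations with domain $\operatorname{dom}u$ that draws each $f(\iota)$ uniformly and independently from $u(\iota)$. It is zero if some urn is empty.

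The *erasure* $t^f$ of a term, context or heap replaces $\mathsf{drand}$ by $\mathsf{rand}$ and evaluates delayed values:
$$\iota^f=f(\iota),\qquad op_{\mathsf v}(\bar a)^f=[\![op]\!](\bar a^f).$$
It commutes with all other constructors, and it is undefined if any part is undefined. For $\rho=(e,h,u)$, put $\rho^f=(e^f,h^f)$.

Erasure only renames one primitive and replaces certain variable-free values by constants. The following are therefore immediate by structural induction.

- **(E1)** When defined, $t^f$ is ordinary, and it is a value exactly when $t$ is. If $t$ is ordinary, then $t^f=t$.
- **(E2)** Erasure sends evaluation contexts to evaluation contexts, and $K[t]^f=K^f[t^f]$. If $e^f$ and $v^f$ are defined, then $(e\{v/x\})^f=e^f\{v^f/x\}$.
- **(E3)** If $t^f$ is defined and $f'$ extends $f$, then $t^{f'}=t^f$.

### 2.3 The logic

Write $\ulcorner\psi\urcorner$ for a pure proposition and $\triangleright$ for the later modality. Write ${\Rrightarrow}_{A,B}$ for the fancy update from mask $A$ to mask $B$, and ${\Rrightarrow}$ for ${\Rrightarrow}_{\emptyset,\emptyset}$. These modalities are monotone. Updates admit framing and satisfy the monad laws
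$$P\vdash{\Rrightarrow}_{A,A}P,\qquad {\Rrightarrow}_{A,B}\,{\Rrightarrow}_{B,C}P\vdash{\Rrightarrow}_{A,C}P .$$

A *position* is a pair $(\rho,\varepsilon)$ with $\varepsilon\ge0$. Below, $X$ and $Z$ are Iris predicates on positions, connectives act pointwise, and $\eta$ ranges over nonnegative real functions.

A distribution $\mu$ on urn maps is *erasable for $u$* if $\sum_{u'}\mu(u')\,U(u')=U(u)$. A value $v$ *promotes to $w$ under $u$* if $v^f=w$ for every $f\in\operatorname{supp}U(u)$ at which $v^f$ is defined. For $\rho=(e,h,u)$, define
$$
\begin{aligned}
\mathsf{Resolve}\,X\,(\rho,\varepsilon)={}&\exists\mu,\eta.\ \ulcorner\mu\text{ erasable for }u,\ \mathbb E_\mu[\eta]\le\varepsilon\urcorner\\
&\quad\land\ \forall u'\in\operatorname{supp}\mu.\ X((e,h,u'),\eta(u')),\\[2pt]
\mathsf{Promote}\,X\,(\rho,\varepsilon)={}&\exists K,v,w.\ \ulcorner e=K[v],\ v\text{ promotes to }w\text{ under }u\urcorner\\
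&\quad\land\ X((K[w],h,u),\varepsilon),\\[2pt]
\mathsf{Step}\,X\,(\rho,\varepsilon)={}&\exists\eta.\ \ulcorner\rho\text{ reducible},\ \mathbb E_{\mathrm{step}(\rho)}[\eta]\le\varepsilon\urcorner\\
&\quad\land\ \forall\rho'\in\operatorname{supp}\mathrm{step}(\rho).\ {\Rrightarrow}X(\rho',\eta(\rho')).
\end{aligned}
$$
Here $\mathsf{Step}$ is the program step precondition of [1]. The state step precondition, which we write $\mathsf{Ghost}\,Z$, is the least fixed point of
$$F(X)(\rho,\varepsilon)={\Rrightarrow}\big(\ulcorner\varepsilon\ge1\urcorner\lor(Z\lor\mathsf{Resolve}\,X\lor\mathsf{Promote}\,X)(\rho,\varepsilon)\big).$$
So $F(Y)\vdash Y$ implies $\mathsf{Ghost}\,Z\vdash Y$.

Let $S(h,u,\varepsilon)$ be the state interpretation, that is, the authoritative ghost copy of the heap, the urns and the credit supply. For the postcondition $Q$, the inner weakest precondition is the guarded fixed point
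$$
\begin{aligned}
\mathsf{wp}(e)&=\forall h,u,\varepsilon.\ S(h,u,\varepsilon)\mathrel{-\!\!*}\mathsf{Ghost}\big(\mathsf{Done}\lor\mathsf{Step}(\triangleright\,\mathsf{Ghost}\,W)\big)((e,h,u),\varepsilon),\\
W(\rho,\varepsilon)&=S(h,u,\varepsilon)*\mathsf{wp}(e),\\
\mathsf{Done}(\rho,\varepsilon)&=\ulcorner e\text{ is a value}\urcorner*S(h,u,\varepsilon)*{\Rrightarrow}_{\emptyset,\top}Q(e).
\end{aligned}
$$
The triple $\{P\}\,e\,\{Q\}$ is the proposition $P\mathrel{-\!\!*}{\Rrightarrow}_{\top,\emptyset}\mathsf{wp}(e)$. All we need from the fixed point is one unfolding:
$$W\ \vdash\ \mathsf{Ghost}\big(\mathsf{Done}\lor\mathsf{Step}(\triangleright\,\mathsf{Ghost}\,W)\big).\tag{1}$$

As usual, provability is understood for all choices of ghost names. We use two standard facts about Iris. Neither concerns program execution.

- **Allocation** [2, 3]. For any $h,u$ and $0\le\varepsilon<1$, an update ${\Rrightarrow}_{\top,\top}$ allocates ghost names for which $S(h,u,\varepsilon)*\mathsf{Cr}(\varepsilon)$ holds.
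- **Consistency** [3, 4]. For no $n$ is ${\Rrightarrow}_{\top,\emptyset}({\Rrightarrow}\triangleright)^n{\Rrightarrow}\mathsf{False}$ provable.

## 3. The proof

### 3.1 Risk

For an ordinary $c=(e,h)$, let $b_n(c)$ be the probability of returning a value that violates $\varphi$ in fewer than $n$ steps. That is, $b_0=0$ and
$$b_{n+1}(c)=\begin{cases}\mathbf 1[\neg\varphi(e)]&\text{if $e$ is a value},\\ \mathbb E_{\mathrm{step}(c)}[b_n]&\text{otherwise.}\end{cases}$$
Then $b_{n+1}(c)=\Pr_{\mathrm{exec}_n(c)}[\neg\varphi]$, and monotone convergence gives $\Pr_{\mathrm{exec}(c)}[\neg\varphi]=\sup_nb_n(c)$.

Put $b_n(\rho^f)=0$ when $\rho^f$ is undefined. The *risk* of $\rho=(e,h,u)$ is
$$R_n(\rho)=\mathbb E_{f\sim U(u)}\big[b_n(\rho^f)\big]\in[0,1].$$

**Lemma 2.**

- (a) *If $v$ is an ordinary value satisfying $\varphi$, then $R_n(v,h,u)=0$.*
- (b) *If $\mu$ is erasable for $u$, then $R_n(e,h,u)=\mathbb E_{u'\sim\mu}[R_n(e,h,u')]$.*
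- (c) *If $v$ promotes to $w$ under $u$, then $R_n(K[v],h,u)\le R_n(K[w],h,u)$.*
- (d) *If $\rho$ is reducible, then $R_{n+1}(\rho)\le\mathbb E_{\mathrm{step}(\rho)}[R_n]$.*

*Proof.* (a) By (E1), $v^f=v$.

(b) The risk is linear in $U(u)$ and depends on $u$ in no other way.

(c) Let $f\in\operatorname{supp}U(u)$ be such that the first configuration has an erasure. Then $v^f=w$, so $w$ is ordinary and $w^f=w$. Hence the second configuration has the same erasure.

(d) Let $\rho=(K[r],h,u)$ with $r$ the redex. Write $\rho'$ for its unique successor under (S), (O) or (D), and $\rho_0,\dots,\rho_N$ for its successors under (R). Let $\mathbb E_i$ be the average over $i\in\{0,\dots,N\}$. We claim that for every $f\in\operatorname{supp}U(u)$,
$$
b_{n+1}(\rho^f)\ \le\
\begin{cases}
b_n(\rho'^{\,f})&\text{for (S) and (O)},\\
\mathbb E_i\,b_n(\rho_i^{\,f})&\text{for (R)},\\
\mathbb E_i\,b_n(\rho'^{\,f[\iota\mapsto i]})&\text{for (D)}.
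\end{cases}\tag{2}
$$
Averaging (2) over $f\sim U(u)$ proves (d). In the first two lines the urn map is unchanged. In the third, $f[\iota\mapsto i]$ has distribution $U(u[\iota\mapsto\{0,\dots,N\}])$.

If $\rho^f$ is undefined, the left side of (2) is 0. Otherwise $\rho^f=(K^f[r^f],h^f)$, its expression is not a value, and the left side is $\mathbb E_{\mathrm{step}(\rho^f)}[b_n]$.

*Case (S).* By (E1), (E2) and $\operatorname{dom}h^f=\operatorname{dom}h$, erasing an instance of a structural rule gives an instance of the same rule. So $\rho^f$ steps to $\rho'^{\,f}$.

*Case (O).* Suppose $op(\bar v)\to w$. If $[\![op]\!](\bar v^f)$ is undefined, then $\rho^f$ is stuck and the left side is 0. Otherwise $[\![op]\!](\bar v^f)=w^f$. This holds by (E1) when the operands are ordinary, and by the definition of erasure when they are not. Again $\rho^f$ steps to $\rho'^{\,f}$.

*Cases (R) and (D).* Here $r^f=\mathsf{rand}\,N$, so the left side is $\mathbb E_i\,b_n(K^f[i],h^f)$. For (R), the pair $(K^f[i],h^f)$ is $\rho_i^{\,f}$. For (D), we have $\iota\notin\operatorname{dom}u=\operatorname{dom}f$, so $f[\iota\mapsto i]$ extends $f$. By (E3) the pair is then $\rho'^{\,f[\iota\mapsto i]}$. ∎

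### 3.2 Following one branch

Call a position $(\rho,\varepsilon)$ *$n$-bad* if $\varepsilon<R_n(\rho)$. We choose branches by the pigeonhole principle:
$$\mathbb E_\mu[\eta]<\mathbb E_\mu[g]\quad\Longrightarrow\quad\eta(x)<g(x)\ \text{ for some }x\in\operatorname{supp}\mu.\tag{3}$$
Define the proposition "$Z$ holds at some $n$-bad position" by
$$\langle Z\rangle_n={\Rrightarrow}\,\exists\rho,\varepsilon.\ \ulcorner\varepsilon<R_n(\rho)\urcorner\land Z(\rho,\varepsilon).$$
It is monotone in $Z$, and $Z(\rho,\varepsilon)\vdash\langle Z\rangle_n$ whenever $(\rho,\varepsilon)$ is $n$-bad.

**Lemma 3.** *For all $Z$ and $n$:*

- (i) $\langle\mathsf{Ghost}\,Z\rangle_n\vdash\langle Z\rangle_n$;
- (ii) $\langle\mathsf{Done}\lor Z\rangle_n\vdash\langle Z\rangle_n$;
- (iii) $\langle\mathsf{Step}\,Z\rangle_{n+1}\vdash\langle Z\rangle_n$;
- (iv) $\langle\triangleright Z\rangle_n\vdash{\Rrightarrow}\triangleright\langle Z\rangle_n$.

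*Proof.* Every conclusion begins with ${\Rrightarrow}$, so the monad laws let us strip a leading ${\Rrightarrow}$ from a hypothesis. In each part we may therefore fix the bad position $(\rho,\varepsilon)$ supplied by the left side.

(i) Let $Y(\rho,\varepsilon)$ be $\ulcorner\varepsilon<R_n(\rho)\urcorner\to\langle Z\rangle_n$. It suffices to show $F(Y)\vdash Y$. So we derive $\langle Z\rangle_n$ from each of the four disjuncts of $F(Y)$, at an $n$-bad position.

- The case $\varepsilon\ge1$ is impossible, since $R_n\le1$.
- In the case $Z(\rho,\varepsilon)$ we are done.
- For $\mathsf{Resolve}\,Y$, Lemma 2(b) gives $\mathbb E_\mu[\eta]\le\varepsilon<\mathbb E_{u'\sim\mu}[R_n(e,h,u')]$. By (3), some $u'\in\operatorname{supp}\mu$ makes $((e,h,u'),\eta(u'))$ an $n$-bad position. Instantiate the universal quantifier at $u'$ and apply $Y$.
- For $\mathsf{Promote}\,Y$, the new position is $n$-bad by Lemma 2(c). Apply $Y$.

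(ii) The disjunct $Z$ is immediate. In the other disjunct $e$ is a value, and $R_n(\rho)>\varepsilon\ge0$. By Lemma 2(a) and the hypothesis on $Q$, we have $Q(e)\vdash\mathsf{False}$. Hence
$$\mathsf{Done}(\rho,\varepsilon)\vdash{\Rrightarrow}_{\emptyset,\top}\mathsf{False}\vdash{\Rrightarrow}_{\emptyset,\top}{\Rrightarrow}_{\top,\emptyset}\mathsf{False}\vdash{\Rrightarrow}\mathsf{False}\vdash\langle Z\rangle_n .$$

(iii) Lemma 2(d) gives
$$\mathbb E_{\mathrm{step}(\rho)}[\eta]\le\varepsilon<R_{n+1}(\rho)\le\mathbb E_{\mathrm{step}(\rho)}[R_n].$$
By (3), $(\rho',\eta(\rho'))$ is $n$-bad for some successor $\rho'$. Instantiate the universal quantifier at $\rho'$ and strip the update.

(iv) Apply monotonicity of $\triangleright$ to $Z(\rho,\varepsilon)\vdash\langle Z\rangle_n$, and introduce ${\Rrightarrow}$. ∎

### 3.3 Proof of Theorem 1

By (1) and Lemma 3,
$$
\begin{aligned}
\langle W\rangle_{n+1}
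&\vdash\langle\mathsf{Done}\lor\mathsf{Step}(\triangleright\,\mathsf{Ghost}\,W)\rangle_{n+1}&&\text{by (1) and (i)}\\
&\vdash\langle\triangleright\,\mathsf{Ghost}\,W\rangle_n&&\text{by (ii) and (iii)}\\
&\vdash{\Rrightarrow}\triangleright\langle W\rangle_n&&\text{by (iv) and (i).}
\end{aligned}
$$
No position is $0$-bad, because $R_0=0$. So $\langle W\rangle_0\vdash{\Rrightarrow}\mathsf{False}$, and by induction
$$\langle W\rangle_n\vdash({\Rrightarrow}\triangleright)^n{\Rrightarrow}\mathsf{False}.\tag{4}$$

Suppose that $R_n(e',h,u)>\varepsilon$ for some $n,h,u$. Then $\varepsilon<1$, so we can allocate $S(h,u,\varepsilon)*\mathsf{Cr}(\varepsilon)$. Giving the credits to the triple and framing $S$ yields ${\Rrightarrow}_{\top,\emptyset}W((e',h,u),\varepsilon)$. This position is $n$-bad, so we obtain ${\Rrightarrow}_{\top,\emptyset}\langle W\rangle_n$. By (4), this contradicts consistency. Therefore
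$$R_n(e',h,u)\le\varepsilon\qquad\text{for all }n,h,u.\tag{5}$$

Now take $h$ ordinary and $u=\emptyset$. Since $e'$ has no delayed values, its erasure is $e$. So $R_n(e',h,\emptyset)=b_n(e,h)$, and the supremum over $n$ gives the theorem. ∎

The derivation of (5) did not restrict $e'$, so it also proves the bound for arbitrary symbolic configurations in [1, Lemma 7.2]. The second adequacy theorem of [1] follows as well.

**Corollary 4** ([1, Theorem 5.2]). *Let $e,e'$ be as in Theorem 1, and let $\nu$ be a distribution on values. Suppose that*
$$\vdash\{\mathsf{Cr}(\varepsilon)\}\;e'\;\{v.\ \ulcorner v\text{ is ordinary}\urcorner*\mathsf{Cr}(\eta(v))\}$$
*for all $\varepsilon$ and all bounded $\eta\ge0$ with $\mathbb E_\nu[\eta]\le\varepsilon$. Then $\mathrm{exec}(e,h)(w)\le\nu(w)$ for every value $w$ and ordinary heap $h$.*

*Proof.* Let $\eta$ be the indicator of $w$, let $\varepsilon=\nu(w)$, and let $\varphi(v)$ be $v\ne w$. Since $\mathsf{Cr}(1)\vdash\mathsf{False}$, Theorem 1 applies. ∎

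## 4. What has been removed

Our comparison is with the proof as described in [1, §7.2]. Both proofs must inspect the reduction rules, and both must traverse the two fixed points in the definition of $\mathsf{wp}$. Two further tasks disappear in ours.

**Maintaining well-formedness.** Consider $\rho=((\iota,\mathsf{drand}\,1),\emptyset,\emptyset)$, where $\iota$ is the next label to be allocated. Stepping and then erasing gives the uniform distribution on $(0,0)$ and $(1,1)$. Erasing and then stepping gives the zero distribution. If unallocated labels were given a default value, it would give a pair with a constant first component. In neither case do the two orders agree.

Such configurations do not arise from source programs, so this does not affect the theorem of [1]. It does show that the commuting identity has an implicit scoping hypothesis. A proof through the identity must preserve that hypothesis across program steps, resolution and promotion.

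Lemma 2(d) keeps only the direction that an upper bound needs. An undefined erasure contributes 0 to the smaller side, and nothing more has to be said about it. For the same reason, we never need to prove that the type test in (O) is sound or that urns remain nonempty.

**Combining the branches.** In a direct induction, each probabilistic split yields a bound for every branch, in the form
$$\forall x\in\operatorname{supp}\mu.\ M\ulcorner R_n(x)\le\eta(x)\urcorner,$$
where $M$ is a string of updates and laters. Before these bounds can be summed, the quantifier must be moved inside $M$. This does not follow from the monad laws, since different branches may update the same resources in incompatible ways. The usual justification in Iris is a separate set of laws relating updates to the plainly modality [4].

In our proof, (3) chooses the branch before any update on that branch is used. Each quantifier over branches is instantiated once, and those extra laws are never needed. In particular, the proof applies unchanged to the fancy update with later credits [5], which satisfies consistency but does not support those laws [4].

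## Appendix: conventions

The paper [1] leaves some details informal. We use the following three readings. Each is indicated by its text, and the theorem would be false without it.

1. **The program $e'$ contains no delayed values** [1, §§4.1 and 7.2]. Otherwise $1+_{\mathsf v}1$ could be promoted to $2$, although it evaluates to itself.
2. **Simple values contain no $\mathsf{drand}$**, as the rule *promote-simple* of [1] also requires. Otherwise $e'=\lambda\_.\,\mathsf{drand}\,1$, with $\varphi(v)$ meaning $v=e'$, would be a counterexample.
3. **Resolution changes only the urns.** In [1, §7.1] state steps are described as urn-specific actions, although erasability is printed for distributions on whole states. If these steps could also change the heap, a proof could overwrite a location it owns and conclude that $!(\mathsf{ref}\,0)$ returns $1$.

Two further choices only make the result more general.

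4. The definitions of $\mathsf{Step}$ and $\mathsf{Ghost}$ are printed in [1] without the inner updates ${\Rrightarrow}$. We allow them, so that ghost state can change during execution. Our proof only eliminates them, and it is equally valid if they are deleted. We also drop the conjunct "$e$ is not a value" next to $\mathsf{Step}$, since reducibility implies it.
5. Urn substitution is not defined in full in [1]. Our condition for promotion constrains only those valuations at which $v^f$ is defined. It therefore covers any treatment of unallocated labels and ill-typed delayed values.
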